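# A Near-Linear-Time (2+ε)-Approximation for Prize-Collecting Steiner Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best published approximation factor for prize-collecting Steiner forest (PCSF) is 2, due to Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi. For $n$ vertices and $k$ demands, their analysis allows $k$ rounds of recursion and $O(kn^2)$ maximum flow computations. We give a deterministic $(2+\varepsilon)$-approximation that runs in near-linear time. It has two ingredients. The first is that the recursion converges exponentially fast: the best of its first $t$ rounds is within a factor $2+1/(2^t-1)$ of the optimum. The second is a near-linear-time round that uses only short augmenting paths. The convergence argument also shows that $\lceil\log_2 3n\rceil$ rounds of the original algorithm suffice for the factor 2 itself.

## 1 Introduction

An instance of the prize-collecting Steiner forest problem consists of an undirected graph $G=(V,E)$ with edge costs $c_e\ge0$, together with $k$ demands. Demand $i$ is a pair of distinct vertices and has a penalty $\pi_i\ge0$. A solution is a forest $F$ and a set $Q$ of demands such that $F$ connects the endpoints of each demand outside $Q$. Its cost is $c(F)+\pi(Q)$. We write $n=|V|$ and $N=|V|+|E|+k$.

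Large penalties give the Steiner forest problem. Agrawal, Klein, and Ravi [1] and Goemans and Williamson [7] approximated it within a factor 2. That factor was first beaten by Ahmadi et al. [3], and Gupta and Traub [9] then obtained 1.994. For the special case of Steiner tree, Li, Zeng, Zhang, and Zhang [14] recently reached 1.288.

For PCSF, Hajiaghayi and Jain [10] gave a primal-dual 3-approximation and an LP-rounding 2.54-approximation. Gupta et al. [8] obtained a factor 3 through cost sharing. Könemann et al. [12] showed that the natural LP has integrality gap at least $9/4$. Ahmadi et al. [2] nevertheless reached the factor 2. They run a variant of the Hajiaghayi–Jain algorithm, remove the demands whose penalties it pays, repeat, and return the best solution seen.

The running times of these algorithms differ widely. The Goemans–Williamson method can be implemented in near-linear time with a negligible loss in the factor [4]. In contrast, the algorithm of [2] has up to $k+1$ rounds and up to $2n$ growth steps per round, and each step uses $O(n)$ maximum flow computations. We show that, up to an arbitrarily small loss, penalties do not require this extra time.

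**Theorem 1.** For every $\varepsilon\in(0,1]$, a deterministic algorithm finds a $(2+\varepsilon)$-approximate solution to PCSF in time $O\big(\varepsilon^{-3}N\log^3(N/\varepsilon)\log(2/\varepsilon)\big)$.

We know of no earlier near-linear-time algorithm for PCSF with a factor below 3. Our analysis also shortens the original algorithm without losing its factor.

**Theorem 2.** The algorithm of [2] remains a 2-approximation when it is stopped after $\lceil\log_2 3n\rceil$ rounds.

These results concern running time and convergence. They do not lower the approximation factor of PCSF below 2.

### 1.1 Algorithm and Techniques

We use the coloring description of moat growing from [2]. The outer iteration, the flow network, and the distinction between sets that cut one edge or several edges of an optimum all come from [2, 10].

**Few rounds.** Suppose that a round on the demand set $D$ returns $(F',Q)$. The estimates of [2] can be combined into the single inequality
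$$c(F')+2\pi(Q)+2\,\mathrm{opt}(D\setminus Q)\le4\,\mathrm{opt}(D).$$
Consider the penalties paid so far plus twice the remaining optimum. This potential starts at $2\,\mathrm{OPT}$ and is never below $\mathrm{OPT}$. By the inequality, a round whose solution is worse than $2\,\mathrm{OPT}$ more than doubles the amount by which the potential has dropped. Hence only a few rounds can be noticeably worse than $2\,\mathrm{OPT}$. The same calculation shows that errors made in different rounds are averaged rather than added.

**Few phases in a round.** We reconsider which components grow only at $O(\varepsilon^{-1}\log N)$ checkpoints. Lenzen and Patt-Shamir [13] use checkpoints of this kind for Steiner forest. Between two checkpoints, the coloring reduces to one shortest path computation and one sort.

**Short augmenting paths.** The analysis of [2] needs an assignment of growth to demands in which a set charged to a penalized demand cuts only penalized demands. We augment only along short paths, in the spirit of Hopcroft and Karp [11], and give up on a demand once it is far from every unspent penalty. At the end we cut the residual network at a light distance layer. The required property then holds for all growth except the growth charged to that layer.

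### 1.2 Preliminaries

For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one endpoint in $S$. The set $S$ *cuts* a demand if it contains exactly one of its endpoints. We use the following observation repeatedly: if a path has exactly one edge in $\delta(S)$, then $S$ contains exactly one end of the path.

For a set $D$ of demands, $\mathrm{opt}(D)$ is the optimum of the instance restricted to $D$. We write $\mathrm{OPT}$ for the optimum of the input, so $\mathrm{opt}(D)\le\mathrm{OPT}$. Running times count arithmetic operations and comparisons.

**Lemma 3.** In $O(N\log N)$ time we can compute a number $L\le\mathrm{OPT}$ and a solution of cost at most $(n+k)L$.

*Proof.* Compute a minimum spanning forest. Let $b_i$ be the largest edge cost on its path between the endpoints of demand $i$, with $b_i=\infty$ if there is no such path. Standard path-maximum queries give all these values within the stated time. Set $L=\max_i\min\{\pi_i,b_i\}$.

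Every solution pays $\pi_i$ or contains an edge of cost at least $b_i$, so $L\le\mathrm{OPT}$. Now buy the edges of the spanning forest that cost at most $L$. Each demand left unconnected has $b_i>L$, and therefore $\pi_i\le L$. ∎

If $L=0$, this solution is optimal. We assume $L>0$ from now on.

## 2 A Fast Coloring Procedure

This section describes one round. Fix an integer $H\ge10$, which controls the accuracy. The round consists of phases $j=0,1,2,\dots$, and phase $j$ has duration
$$\Delta_j=2^{\lfloor j/H\rfloor}\frac{L}{nH}.$$
Let $\tau_j=\sum_{l<j}\Delta_l$. Summing over the complete blocks of $H$ phases gives
$$\tau_j\ge\big(2^{\lfloor j/H\rfloor}-1\big)\frac Ln,\qquad\text{and hence}\qquad\Delta_j\le\frac1H\Big(\tau_j+\frac Ln\Big).\tag{1}$$

We maintain a forest $F$, initially empty. Each demand is either *live* or *dropped*, according to a rule given in Section 2.1. Its status changes only between phases, and a dropped demand stays dropped.

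**Static coloring.** View edge $e$ as a segment of length $c_e$. The *seeds* of a phase are the components of $F$ that cut a live demand when the phase starts. During the phase, a component is *active* if it contains a seed. Each active component $S$ colors every edge of $\delta(S)$ at unit speed. When such an edge is fully colored, we add it to $F$ and merge its two components. Simultaneous events are handled one at a time, so $F$ remains a forest.

An edge $e$ receives at most $c_e$ units of color in total. An edge of $F$ receives exactly $c_e$.

**Lemma 4.** The static coloring of one phase can be computed in $O(N\log N)$ time.

*Proof.* Contract the components present at the start of the phase, and let $\ell_e$ be the uncolored length of edge $e$. With Dijkstra's algorithm, compute for each component $C$ its $\ell$-distance $d(C)$ from the set of seeds. For an edge $e$ between distinct components $C$ and $C'$, put
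$$t_e=\tfrac12\big(\ell_e+d(C)+d(C')\big).$$
Scan the edges with $t_e\le\Delta_j$ in increasing order of $t_e$, adding each edge that joins two different current components.

We check that this reproduces the coloring. The triangle inequality gives $t_e\ge\max\{d(C),d(C')\}$, with equality for the edges of the shortest path forest. So $C$ becomes part of an active component exactly at time $d(C)$. As long as $e$ joins different components, the color it has received by time $t$ of the phase is therefore
$$(t-d(C))^++(t-d(C'))^+.$$
This is at most $\ell_e$ for $t\le t_e$ and equals $\ell_e$ at $t=t_e$. Evaluating it at $t=\Delta_j$ gives the new uncolored lengths of the edges that still join different components. ∎

### 2.1 Dynamic Coloring

We now assign coloring time to demands. A seed is *isolated* if it does not merge with another seed during its phase. It may still absorb inactive components.

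For each isolated seed $C$ of phase $j$, we create a *token* $u$ with duration $\Delta_u=\Delta_j$. Its neighborhood $\Gamma(u)$ consists of the demands that $C$ cuts and that are live during phase $j$. For $0\le t\le\Delta_u$, let $S_u(t)$ be the component containing $C$ at time $t$ of the phase.

**Lemma 5.** Every set $S_u(t)$ cuts all demands in $\Gamma(u)$. Any other demand that it cuts was dropped before the phase of $u$.

*Proof.* The set $S_u(t)$ is the union of $C$ and some components that are not seeds. Such a component contains both endpoints of a live demand or neither. Hence $S_u(t)$ cuts a live demand exactly when $C$ does. ∎

Different tokens describe different components or different periods of time. Consequently, every edge set $X$ satisfies
$$\sum_u\int_0^{\Delta_u}|\delta(S_u(t))\cap X|\,dt\le c(X).\tag{2}$$

We maintain a flow in a network with the following arcs:

- an arc of capacity $\Delta_u$ from the source to each token $u$;
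- an arc of infinite capacity from $u$ to each demand in $\Gamma(u)$;
- an arc of capacity $\pi_i$ from each demand $i$ to the sink.

Let $f_{ui}$ be the flow from $u$ to $i$, and let $y_i=\sum_u f_{ui}$. A token is *fully routed* if $\sum_i f_{ui}=\Delta_u$.

**Definition 6 (Level).** Consider the residual network with the source removed. If the shortest path from demand $i$ to the sink has $2h+1$ arcs, the *level* of $i$ is $\lambda(i)=h$. If there is no such path, then $\lambda(i)=\infty$. A demand is live if $\lambda(i)<H$, and dropped otherwise.

Two properties follow directly from the definition:
$$\lambda(i)\ge1\ \Longrightarrow\ y_i=\pi_i,\tag{3}$$
$$f_{ui}>0\text{ and }i'\in\Gamma(u)\ \Longrightarrow\ \lambda(i)\le\lambda(i')+1.\tag{4}$$

**Routing.** At the end of a phase, we add its tokens to the network. Starting from the current flow, we run Dinic's blocking flow algorithm [5] until no augmenting path with at most $2H+1$ arcs remains.

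**Lemma 7.** Levels never decrease. Routing takes at most $H$ blocking flow computations per phase. Afterwards, every token is fully routed or has only dropped neighbors.

*Proof.* A new token has no incoming residual arc except the one from the source, so adding it changes no level.

A blocking flow is a sequence of augmentations along shortest source–sink paths. After its first arc, such a path is a shortest path to the sink in the residual network without the source. Each new residual arc of that network reverses an arc of the path, and so it leads to a node that is one step farther from the sink. Thus no distance to the sink decreases.

The length of a shortest augmenting path is odd and at least 3, and each blocking flow increases it. After at most $H$ blocking flows it exceeds $2H+1$.

Finally, suppose that $u$ is not fully routed and that some $i\in\Gamma(u)$ is live. Then there is an augmenting path with $2\lambda(i)+3\le2H+1$ arcs, so routing has not finished. ∎

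**Algorithm 1: $\mathrm{Color}(D)$**

1. Set $F=\emptyset$. Start with the network that contains the demands of $D$ and no tokens.
2. For $j=0,1,2,\dots$, while some component of $F$ cuts a live demand:
   - determine the seeds and run the static coloring for time $\Delta_j$;
   - add a token for each isolated seed;
   - perform routing and recompute the levels.
3. Choose $h\in\{1,\dots,H\}$ minimizing $B=\pi(\{i:\lambda(i)=h\})$.
4. Set $Q=\{i\in D:\lambda(i)\ge h\}$.
5. Let $F'$ be the union of the paths in $F$ that connect the demands of $D\setminus Q$.
6. Return $(F',Q)$.

Since $h\le H$, the set $Q$ contains all dropped demands. When the loop ends, $F$ connects all live demands. So $(F',Q)$ is a feasible solution for $D$.

### 2.2 Analysis

Let $a_j$ be the number of seeds in phase $j$, with $a_j=0$ after the last phase. At the end of any phase, define
$$A=\sum_j a_j\Delta_j\qquad\text{and}\qquad Y=\sum_i y_i,$$
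where the first sum is over the phases completed so far. We bound the forest by $A$ and the optimum by $Y$, and then show that $A$ and $Y$ are close.

**Lemma 8.** The returned forest satisfies $c(F')\le2A$.

*Proof.* This is the degree argument of [7]. Fix a time in phase $j$ at which no merge occurs, and contract the current components. The edges of $F'$ between them form a forest, because the components are subtrees of the final forest $F$.

Suppose that an inactive component $S$ has degree one in this forest. Its only edge lies on the path of some demand in $D\setminus Q$, so $S$ cuts that demand. The demand is live throughout the round. But $S$ is a component from the start of the phase that is not a seed, which is a contradiction.

Every inactive component therefore has degree zero or at least two. It follows that the degrees of the active components sum to at most twice their number, which is at most $2a_j$. So $F'$ receives color at rate at most $2a_j$. Its edges are fully colored, and integrating over time proves the lemma. ∎

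Fix an optimal solution $(F^*,Q^*)$ for $D$. For a token $u$, let $\sigma_u\in[0,1]$ be the fraction of its duration during which $|\delta(S_u(t))\cap F^*|=1$.

**Lemma 9.** At the end of every phase,
$$\mathrm{opt}(D)\ge Y+\sum_{i\notin Q^*}\sum_u(1-\sigma_u)f_{ui}.$$
In particular, $Y\le\mathrm{OPT}$.

*Proof.* Suppose that $u$ has a neighbor outside $Q^*$. By Lemma 5, each $S_u(t)$ cuts that demand, so $\delta(S_u(t))$ contains at least one edge of $F^*$. It contains at least two for a fraction $1-\sigma_u$ of the duration. Thus $u$ contributes at least $(2-\sigma_u)\Delta_u$ to the left side of (2) with $X=F^*$. Since $\sum_i f_{ui}\le\Delta_u$, we obtain
$$c(F^*)\ge\sum_{i\notin Q^*}\sum_u(2-\sigma_u)f_{ui}.$$
Adding $\pi(Q^*)\ge\sum_{i\in Q^*}y_i$ gives the claim. ∎

**Lemma 10.** At the end of every phase, $A\le\frac32\mathrm{OPT}$ and $A-Y\le5\,\mathrm{OPT}/H$.

*Proof.* Call a seed of phase $j$ *bad* unless it is isolated and its token is fully routed at the end of that phase. We first show that phase $j$ has at most $2(a_j-a_{j+1})$ bad seeds. Consider a component at the end of the phase, and let $g$ be the number of seeds it contains.

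- If $g=0$, the component has not changed. It cuts no live demand, so it is not a seed of phase $j+1$.
- If $g\ge2$, it contains $g\le2(g-1)$ bad seeds and contributes at least $g-1$ to $a_j-a_{j+1}$.
- If $g=1$, its contribution to $a_j-a_{j+1}$ is nonnegative. If its seed is bad, then Lemmas 5 and 7 show that the component cuts only dropped demands, so its contribution is 1.

This proves the bound on bad seeds, and it also shows that $a_{j+1}\le a_j$.

Augmentation never reduces the flow on an arc leaving the source. Hence, at the end of phase $J$, inequality (1) gives
$$A-Y\le2\sum_{j\le J}(a_j-a_{j+1})\Delta_j\le\frac2H\sum_{j\le J}(a_j-a_{j+1})\Big(\tau_j+\frac Ln\Big).$$
We have
$$\sum_{j\le J}(a_j-a_{j+1})\tau_j=\sum_{l<J}(a_{l+1}-a_{J+1})\Delta_l\le A
\qquad\text{and}\qquad
\sum_{j\le J}(a_j-a_{j+1})\le n.$$
Therefore $A-Y\le\frac2H(A+L)$. Using $Y\le\mathrm{OPT}$, $L\le\mathrm{OPT}$, and $H\ge10$, we get $\frac45A\le\frac65\mathrm{OPT}$, which is the first claim. Substituting it into $A-Y\le\frac2H(A+L)$ gives the second. ∎

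**Lemma 11.** $\mathrm{Color}(D)$ runs in time $O(H^3N\log^3(NH))$.

*Proof.* Every executed phase has a seed. So if phase $j$ is executed, Lemmas 3 and 10 give
$$\tau_j\le A\le\tfrac32(n+k)L.$$
By (1), the number of phases is $T=O(H\log N)$.

A demand is cut by at most two seeds in each phase, and every token has a neighbor. The network thus has $O(kT)$ nodes and arcs. With dynamic trees [6], a blocking flow takes $O(kT\log(NT))$ time. By Lemma 7, there are at most $HT$ blocking flows, for a total of $O(HT^2k\log(NT))$.

The levels require one breadth-first search per phase. The static coloring takes $O(TN\log N)$ time in total. Finally, $F'$ is found by counting the demand paths through each edge of $F$, using lowest common ancestors and subtree sums. ∎

For integer inputs, every quantity computed is a multiple of $1/(2nH)$, so the numbers remain short.

## 3 The Iterative Algorithm

Each round commits to the penalties paid in earlier rounds. Unlike in [2], the number of rounds is fixed in advance.

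**Algorithm 2: $\mathrm{Iterate}(t)$**

1. Let $D_0$ be the set of all demands.
2. For $r=0,\dots,t-1$:
   - compute $(F_r,Q_r)=\mathrm{Color}(D_r)$;
   - record the solution $(F_r,\ Q_0\cup\dots\cup Q_r)$ and its cost $\mathrm{cost}_r$;
   - set $D_{r+1}=D_r\setminus Q_r$.
3. Return the cheapest recorded solution.

Every recorded solution is feasible for the input instance.

### 3.1 Analysis

Consider one call $(F',Q)=\mathrm{Color}(D)$, with its final flow and levels. Following [2], we split the penalty it pays into three parts:
$$pp=\pi(Q\cap Q^*),\qquad cp_1=\sum_{i\in Q\setminus Q^*}\sum_u\sigma_uf_{ui},\qquad cp_2=\sum_{i\in Q\setminus Q^*}\sum_u(1-\sigma_u)f_{ui}.$$
By (3) and Lemma 9,
$$\pi(Q)=pp+cp_1+cp_2\qquad\text{and}\qquad Y+cp_2\le\mathrm{opt}(D).\tag{5}$$
By (3), the demands of levels $1,\dots,H$ have total penalty at most $Y$. The choice of $h$ therefore gives
$$B\le Y/H\le\mathrm{OPT}/H.\tag{6}$$

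**Lemma 12.** $\mathrm{opt}(D\setminus Q)\le\mathrm{opt}(D)-pp-cp_1+B$.

*Proof.* Call a token $u$ *closed* if $\Gamma(u)\subseteq Q$. The set $Q$ contains all dropped demands. So by Lemma 5, the sets $S_u(t)$ of a closed token cut no demand of $D\setminus Q$.

Let $X$ consist of the edges $e\in F^*$ such that $\delta(S_u(t))\cap F^*=\{e\}$ for some closed token $u$ and some time $t$. Consider a demand in $D\setminus(Q\cup Q^*)$. If its path in $F^*$ used such an edge, then $S_u(t)$ would cut the demand, which is impossible. Hence $(F^*\setminus X,\ Q^*\setminus Q)$ is feasible for $D\setminus Q$. Its cost is $\mathrm{opt}(D)-pp-c(X)$.

It remains to bound $c(X)$. By (4), a token that sends flow to a demand of level greater than $h$ has only neighbors of level at least $h$, so it is closed. Applying (2),
$$c(X)\ge\sum_{u\text{ closed}}\sigma_u\Delta_u\ge\sum_{i:\lambda(i)>h}\ \sum_u\sigma_uf_{ui}\ge cp_1-B.$$
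The last step holds because the demands of level exactly $h$ receive total flow $B$. ∎

**Lemma 13.** Every call to $\mathrm{Color}$ satisfies
$$c(F')+2\pi(Q)+2\,\mathrm{opt}(D\setminus Q)\le4\,\mathrm{opt}(D)+\frac{12}H\mathrm{OPT}.$$

*Proof.* By Lemma 8, Lemma 12, and the equality in (5), the left side is at most
$$2A+2cp_2+2\,\mathrm{opt}(D)+2B=2(Y+cp_2)+2\,\mathrm{opt}(D)+2(A-Y)+2B.$$
Now apply the inequality in (5), Lemma 10, and (6). ∎

The next lemma applies to any procedure used in place of $\mathrm{Color}$ that returns feasible solutions.

**Lemma 14 (Convergence).** Suppose that for some real numbers $e_r$, each round of Algorithm 2 satisfies
$$c(F_r)+2\pi(Q_r)+2\,\mathrm{opt}(D_{r+1})\le4\,\mathrm{opt}(D_r)+e_r.$$
Then
$$(1-2^{-t})\min_{r<t}\mathrm{cost}_r\le(2-2^{-t})\,\mathrm{OPT}+\sum_{r<t}2^{-(r+1)}e_r.$$

*Proof.* Let $P_r=\sum_{l<r}\pi(Q_l)$ and $\Phi_r=P_r+2\,\mathrm{opt}(D_r)$. Then $\Phi_0=2\,\mathrm{OPT}$. Paying $P_t$ and solving $D_t$ optimally gives a feasible solution for the input, so $\Phi_t\ge\mathrm{OPT}$.

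We have $\mathrm{cost}_r=c(F_r)+P_{r+1}$. Adding $2P_r$ to both sides of the hypothesis therefore gives
$$\mathrm{cost}_r+\Phi_{r+1}\le2\Phi_r+e_r.$$
Multiply this by $2^{-(r+1)}$ and sum over $r<t$. The potentials telescope, leaving
$$\sum_{r<t}2^{-(r+1)}\mathrm{cost}_r\le\Phi_0-2^{-t}\Phi_t+\sum_{r<t}2^{-(r+1)}e_r.$$
The weights on the left sum to $1-2^{-t}$, which proves the lemma. ∎

*Proof of Theorem 1.* By Lemmas 13 and 14, Algorithm 2 returns a solution of cost at most
$$\Big(2+\frac1{2^t-1}+\frac{12}H\Big)\mathrm{OPT}.$$
Take $H=\lceil24/\varepsilon\rceil$ and $t=\lceil\log_2(1+2/\varepsilon)\rceil$. The factor is then at most $2+\varepsilon$. The running time follows from Lemmas 3 and 11. ∎

For large $H$, three rounds already give a factor close to $15/7$. This is below the $9/4$ lower bound on the integrality gap.

### 3.2 Recovering the factor 2

We now use the exact procedure PCSF3 of [2] in place of $\mathrm{Color}$. Algorithm 2 then becomes the algorithm of [2] stopped after $t$ rounds.

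*Proof of Theorem 2.* Let $(F',Q)$ be the output of PCSF3 on $D$, and let $Y$ be its total coloring time. Section 3 of [2] shows that there are nonnegative numbers $pp$, $cp_1$, and $cp_2$ such that
$$c(F')\le(2-2/n)Y,\qquad\pi(Q)=pp+cp_1+cp_2\le Y,$$
$$Y+cp_2\le\mathrm{opt}(D),\qquad\mathrm{opt}(D\setminus Q)\le\mathrm{opt}(D)-pp-cp_1.$$
Combining these as in Lemma 13 gives the hypothesis of Lemma 14 with $e_r=-2Y_r/n\le0$, where $Y_r$ is the value of $Y$ in round $r$.

The first round returns a feasible solution of cost at most $3Y_0$, so $Y_0\ge\mathrm{OPT}/3$. Lemma 14 now yields
$$(1-2^{-t})\min_{r<t}\mathrm{cost}_r\le\Big(2-2^{-t}-\frac1{3n}\Big)\mathrm{OPT}.$$
When $2^t\ge3n$, the right side is at most $2(1-2^{-t})\,\mathrm{OPT}$. ∎

### 3.3 Bundled demands

Theorem 1 also holds when each demand is a list of pairs, with one penalty that is due unless every pair in the list is connected. This covers demands that ask for a whole group of terminals to be connected. Here $k$ is the total number of listed pairs.

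Three definitions change:

- A set cuts a demand if it cuts one of its pairs.
- In Lemma 3, $b_i$ is the maximum over the pairs of demand $i$.
- The forest $F'$ keeps the paths of all pairs that belong to demands in $D\setminus Q$.

A component that is not a seed cuts no pair of a live demand, so the proofs of Lemmas 5 and 8 apply to each pair separately. The same is true of the path arguments in Lemmas 9 and 12. Each phase still adds at most $2k$ arcs from tokens to demands, so the running time is unchanged.

## References

1. A. Agrawal, P. Klein, and R. Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.*, 1995.
2. A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade, and M. Mahdavi. 2-approximation for prize-collecting Steiner forest. arXiv:2309.05172, 2023.
3. A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade, and M. Mahdavi. Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest. *FOCS*, 2025.
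4. R. Cole, R. Hariharan, M. Lewenstein, and E. Porat. A faster implementation of the Goemans–Williamson clustering algorithm. *SODA*, 2001.
5. E. A. Dinic. Algorithm for solution of a problem of maximum flow in networks with power estimation. *Soviet Math. Dokl.*, 1970.
6. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 1983.
7. M. X. Goemans and D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.
8. A. Gupta, J. Könemann, S. Leonardi, R. Ravi, and G. Schäfer. An efficient cost-sharing mechanism for the prize-collecting Steiner forest problem. *SODA*, 2007.
9. A. Gupta and V. Traub. Steiner forest: A simplified better-than-2 approximation. arXiv:2511.18460, 2025.
10. M. Hajiaghayi and K. Jain. The prize-collecting generalized Steiner tree problem via a new approach of primal-dual schema. *SODA*, 2006.
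11. J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. *SIAM J. Comput.*, 1973.
12. J. Könemann, N. Olver, K. Pashkovich, R. Ravi, C. Swamy, and J. Vygen. On the integrality gap of the prize-collecting Steiner forest LP. *APPROX*, 2017.
13. C. Lenzen and B. Patt-Shamir. Improved distributed Steiner forest construction. *PODC*, 2014.
14. A. Li, J. Zeng, I. Zhang, and S. Zhang. An improved Steiner tree approximation algorithm. arXiv:2612.27841, 2026.
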